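# On Chen's biharmonic conjecture for Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen's conjecture asserts that biharmonic submanifolds of Euclidean spaces are minimal. It is now known for hypersurfaces and for surfaces, and it is open when the dimension is at least three and the codimension is at least two. We prove it for two classes of Lagrangian submanifolds of $\mathbb C^n$: the Hamiltonian stationary ones with $n\le 9$, and those with flat normal bundle for every $n$. Both results are local, and the first also holds in complex hyperbolic space. The general conjecture is not settled here.

## 1. Introduction

An isometric immersion $\phi:M^n\to N$ is called *biharmonic* if it is a critical point of the bienergy. By Jiang's first variation formula [11], this means that its mean curvature vector field $\overrightarrow H$ solves

$$\Delta\overrightarrow H+\operatorname{trace}R^N(d\phi,\overrightarrow H)d\phi=0,\tag{1.1}$$

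where $\Delta$ is the nonnegative rough Laplacian on $\phi^*TN$. Minimal immersions are solutions. B. Y. Chen [3] predicted that a Euclidean space contains no others.

**Chen's conjecture.** *A submanifold of $\mathbb R^m$ with $\Delta\overrightarrow H=0$ has $\overrightarrow H=0$.*

For hypersurfaces, the conjecture was proved by Chen and Jiang in $\mathbb R^3$, by Hasanis and Vlachos [10] in $\mathbb R^4$, and by Fu, Hong and Zhan [9] in $\mathbb R^5$. In 2026, Abraham [1] and Fu, Hong and Yang [7] proved it for hypersurfaces of all dimensions. Wang [15] then proved it for surfaces of any codimension.

In the remaining dimensions and codimensions, the known results need an extra hypothesis. Akutagawa and Maeta [2] treated proper immersions, and Dimitrić [6] treated pseudo-umbilical submanifolds of dimension other than four. Fu, Hong and Yang [8] treated submanifolds with parallel normalized mean curvature vector. They also treated surfaces with flat normal bundle in $\mathbb R^4$, and left the higher-dimensional version open.

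Lagrangian submanifolds are a natural test case in high codimension because, like hypersurfaces, they are described locally by one function. Maeta and Urakawa [12] studied their biharmonic equations. Sasahara [14] recently proved that biharmonic Lagrangian $H$-umbilical submanifolds of nonpositively curved complex space forms are minimal. In that class the second fundamental form is determined by two functions and one direction.

Let $N^n(4c)$ be a complex space form of complex dimension $n$ and holomorphic sectional curvature $4c$. A Lagrangian submanifold is *Hamiltonian stationary* if its volume is critical under compactly supported Hamiltonian deformations. Oh [13] showed that this is equivalent to $\operatorname{div}(J\overrightarrow H)=0$. Our main result makes no algebraic assumption on the second fundamental form and no global assumption.

**Theorem 1.1.** *Let $M^n$ be a biharmonic Lagrangian submanifold of $N^n(4c)$, where $c\le0$ and $n\le 9$. If $\operatorname{div}(J\overrightarrow H)$ is constant, then $M^n$ is minimal. In particular, Chen's conjecture holds for Hamiltonian stationary Lagrangian submanifolds of $\mathbb C^n$ with $n\le9$.*

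The second result answers the Lagrangian case of the question in [8] about flat normal bundles in Euclidean space.

**Theorem 1.2.** *For every $n$, a biharmonic Lagrangian submanifold of $\mathbb C^n$ with flat normal bundle is totally geodesic.*

For complete submanifolds, the equation in Theorem 1.1 can be replaced by an inequality. No bound on the curvature or the volume growth is needed.

**Theorem 1.3.** *Let $M^n$ be a complete biharmonic Lagrangian submanifold of $N^n(4c)$, where $c\le0$ and $n\le8$. If $|\operatorname{div}(J\overrightarrow H)|\le L|\overrightarrow H|^2$ for a constant $L>0$, then $M^n$ is minimal.*

Let us sketch the proofs. The hypersurface arguments of [7, 9] start from the tangential part of (1.1). We start from the normal part. For a Lagrangian submanifold, it says that an explicit polynomial in the second fundamental form is the gradient of $\operatorname{div}(J\overrightarrow H)$ (Lemma 3.1).

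We use this in two ways. First, the component of that equation along $J\overrightarrow H$ can be completed to a square, leaving a multiple of $(9-n)|\overrightarrow H|^4$ and a curvature term (Lemma 3.2). This gives Theorems 1.1 and 1.3, and the tangential equation is needed only when $n=9$. Second, the polynomial must be curl-free. When the normal bundle is flat, this forces the eigenspaces of the shape operator of $\overrightarrow H$ to be parallel (Lemma 3.4), and Theorem 1.2 follows.

**Remark 1.4.** These results fall well short of Chen's conjecture. We do not prove it for all Lagrangian submanifolds, even in $\mathbb C^3$. We also do not know whether Theorem 1.1 holds for $n\ge10$.

Section 2 sets up the Lagrangian biharmonic equations. Section 3 contains the lemmas, and Section 4 proves the three theorems.

## 2. Preliminaries

Let $M^n$ be a smooth Lagrangian submanifold of $N^n(4c)$, with second fundamental form $h$ and $\overrightarrow H=\frac1n\operatorname{trace}h$. Write $\nabla$ and $\widetilde\nabla$ for the Levi-Civita connections of $M$ and $N$. Our convention is $R(X,Z)=[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}$, so that

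$$R^N(X,Z)W=c\big\{\langle Z,W\rangle X-\langle X,W\rangle Z+\langle JZ,W\rangle JX-\langle JX,W\rangle JZ+2\langle X,JZ\rangle JW\big\}.\tag{2.1}$$

For tangent vectors $X,Z$, put

$$C(X,Z)=C_XZ=-Jh(X,Z).$$

We use the following standard facts (see [5]). The cubic form $\langle C(X,Z),W\rangle$ is totally symmetric, and $C_X$ is the shape operator of the normal vector $JX$. The Codazzi equation says that the covariant derivative of the cubic form is symmetric in all four arguments. The Gauss equation is

$$R(X,Z)W=c\big(\langle Z,W\rangle X-\langle X,W\rangle Z\big)+[C_X,C_Z]W.\tag{2.2}$$

Let $\{e_i\}$ be a local orthonormal frame. For a symmetric endomorphism field $P$, write

$$C(P)=\sum_iC(e_i,Pe_i),\qquad \operatorname{div}P=\sum_i(\nabla_{e_i}P)e_i.$$

Throughout the paper we set

$$Y=\sum_iC(e_i,e_i)=-nJ\overrightarrow H,\qquad f=|Y|^2,\qquad T=\operatorname{div}Y,$$

$$A=C_Y,\qquad UX=\nabla_XY.$$

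The endomorphism $A$ is symmetric. So is $U$, by the Codazzi equation. The symmetry of $C$ and $U$ gives

$$\operatorname{trace}A=f,\qquad \langle C(A),Y\rangle=|A|^2,\qquad \nabla f=2UY.\tag{2.3}$$

Tracing (2.2) gives $\operatorname{Ric}=(n-1)cI+A-\sum_iC_{e_i}^2$. Since $C_{e_i}Y=Ae_i$, it follows that

$$\operatorname{Ric}Y=(n-1)cY+AY-C(A).\tag{2.4}$$

The next proposition is the known splitting of (1.1) into normal and tangential parts (cf. [12]). We derive it in the present notation.

**Proposition 2.1.** *The submanifold $M^n$ is biharmonic if and only if*

$$\operatorname{div}U-C(A)+(n+3)cY=0,\tag{2.5}$$

$$\operatorname{div}A=\tfrac14\nabla f.\tag{2.6}$$

*Proof.* By (2.1), $\sum_iR^N(JY,e_i)e_i=(n+3)cJY$. Since $J$ is parallel and $n\overrightarrow H=JY$, equation (1.1) is equivalent to

$$\operatorname{trace}\widetilde\nabla^2Y+(n+3)cY=0.$$

The Gauss formula gives $\widetilde\nabla_XY=UX+JAX$. Differentiating again and taking the trace, we find

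$$\operatorname{trace}\widetilde\nabla^2Y=\operatorname{div}U-C(A)+J\big(C(U)+\operatorname{div}A\big).$$

Thus (1.1) amounts to (2.5) together with $C(U)+\operatorname{div}A=0$. The Codazzi equation gives

$$\operatorname{div}A=\sum_i(\nabla_{e_i}C)(e_i,Y)+C(U)=UY+C(U).$$

Hence $C(U)+\operatorname{div}A=2\operatorname{div}A-\frac12\nabla f$, which vanishes exactly when (2.6) holds. $\square$

Taking the divergence of $\nabla f=2UY$ and using (2.3) and (2.5), we obtain the usual Bochner formula for a biharmonic $M$:

$$\tfrac12\operatorname{div}\nabla f=|U|^2+|A|^2-(n+3)cf.\tag{2.7}$$

## 3. Some key lemmas

In this section $M^n$ is a biharmonic Lagrangian submanifold of $N^n(4c)$.

**Lemma 3.1.** *The function $T$ satisfies*

$$\nabla T=2C(A)-AY-2(n+1)cY.\tag{3.1}$$

*Proof.* Since $U=\nabla Y$ is symmetric, the Ricci identity gives $\operatorname{div}U=\nabla T+\operatorname{Ric}Y$. Substitute this and (2.4) into (2.5). $\square$

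Define a symmetric endomorphism field

$$B=A-\frac14\,Y\otimes Y-\frac{3}{4n}\,f\,I,\tag{3.2}$$

where $(Y\otimes Y)X=\langle X,Y\rangle Y$. It is trace-free by (2.3).

**Lemma 3.2.** *The following identities hold:*

$$Y(T)=2|B|^2+\frac{9-n}{8n}f^2-2(n+1)cf,\tag{3.3}$$

$$\operatorname{div}B=\frac{n-6}{8n}\nabla f-\frac14\,T\,Y.\tag{3.4}$$

*Proof.* By (3.1) and (2.3),

$$Y(T)=2|A|^2-\langle AY,Y\rangle-2(n+1)cf.$$

Completing the square gives

$$2|A|^2-\langle AY,Y\rangle=2\Big|A-\frac14Y\otimes Y\Big|^2-\frac18f^2.$$

Since $B$ is trace-free,

$$\Big|A-\frac14Y\otimes Y\Big|^2=|B|^2+\frac9{16n}f^2.$$

These three equations yield (3.3).

Next, $\operatorname{div}(Y\otimes Y)=TY+UY=TY+\frac12\nabla f$. Together with (2.6), this gives

$$\operatorname{div}B=\frac14\nabla f-\frac14TY-\frac18\nabla f-\frac3{4n}\nabla f,$$

which is (3.4). $\square$

For the rest of this section, assume that $c=0$ and that the normal bundle is flat. By the Ricci equation the operators $C_X$ commute. Hence $M$ is flat, by (2.2).

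The next lemma is the classical normal form for flat Lagrangian submanifolds (cf. [4]). We write $\nabla_{e_i}e_j=\sum_l\omega_{ij}^le_l$, so that $\omega_{ij}^l=-\omega_{il}^j$.

**Lemma 3.3.** *Every nonempty open subset of $M$ contains a nonempty connected open set $V$ with a smooth orthonormal frame $\{e_i\}$ and smooth functions $\lambda_i\ge0$ such that*

$$C(e_i,e_j)=\delta_{ij}\lambda_ie_i,\tag{3.5}$$

*and each difference $\lambda_i-\lambda_j$ vanishes either everywhere or nowhere on $V$. For distinct indices,*

$$e_j(\lambda_i)=\lambda_i\omega_{ii}^j,\tag{3.6}$$

$$\lambda_i\omega_{jj}^i=\lambda_j\omega_{ii}^j,\tag{3.7}$$

$$\lambda_i\omega_{li}^j=0.\tag{3.8}$$

*Proof.* At each point, choose an orthonormal basis that diagonalizes all the $C_X$. By total symmetry, $C_{ijl}=\langle C(e_i,e_j),e_l\rangle$ vanishes unless $i=j=l$. After changing the signs of some $e_i$, we obtain (3.5) at that point with $\lambda_i\ge0$.

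In the given open set, choose a point $p$ where the number $r$ of nonzero $\lambda_i$ is largest, and label these $\lambda_1,\dots,\lambda_r$. Choose a vector field $Z$ for which the numbers $\lambda_i\langle Z,e_i\rangle$, $i\le r$, are nonzero and distinct at $p$. Near $p$, the operator $C_Z$ has $r$ simple nonzero eigenvalues, with smooth unit eigenvector fields $e_1,\dots,e_r$. Up to sign, these belong to every common eigenbasis, and their $\lambda_i$ are nonzero. By the maximality of $r$, we have $C_X=0$ whenever $X$ is orthogonal to all of them.

Complete $e_1,\dots,e_r$ to a smooth orthonormal frame and put $\lambda_i=0$ for $i>r$. This gives (3.5) near $p$. Passing to a smaller open set once for each pair $i,j$ gives the condition on $\lambda_i-\lambda_j$.

Let $C_{ijk,l}$ denote the components of $\nabla_{e_l}C$. For distinct $i,j,k$ and any $l$, equation (3.5) gives

$$C_{iii,l}=e_l(\lambda_i),\qquad C_{iij,l}=\lambda_i\omega_{li}^j,\qquad C_{ijk,l}=0.$$

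The Codazzi identities $C_{iii,j}=C_{iij,i}$, $\;C_{iij,j}=C_{jji,i}$ and $C_{iij,l}=C_{ijl,i}$ are then (3.6), (3.7) and (3.8), respectively. $\square$

In this frame,

$$Y=\sum_i\lambda_ie_i,\qquad Ae_i=\lambda_i^2e_i,\qquad f=\sum_i\lambda_i^2=|h|^2.\tag{3.9}$$

**Lemma 3.4.** *Each eigendistribution of $A$ on $V$ is parallel and contains the gradient of its eigenvalue.*

*Proof.* By (3.5) and (3.9), $C(A)=AY=\sum_k\lambda_k^3e_k$. Hence (3.1) becomes

$$\nabla T=\sum_k\lambda_k^3e_k.$$

For $i\ne j$, equations (3.6) and (3.8) give

$$\langle\nabla_{e_j}\nabla T,e_i\rangle=3\lambda_i^2e_j(\lambda_i)+\sum_k\lambda_k^3\omega_{jk}^i=3\lambda_i^3\omega_{ii}^j+\lambda_j^3\omega_{jj}^i.$$

The Hessian of $T$ is symmetric, so

$$\lambda_i^3\omega_{ii}^j=\lambda_j^3\omega_{jj}^i.$$

Multiplying by $\lambda_i$ and using (3.7), we obtain

$$(\lambda_i^4-\lambda_j^4)\,\omega_{ii}^j=0.\tag{3.10}$$

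Suppose $\lambda_i\ne\lambda_j$. Both are nonnegative, so (3.10) gives $\omega_{ii}^j=0$ and $\omega_{ji}^j=-\omega_{jj}^i=0$. At least one of $\lambda_i,\lambda_j$ is nonzero, so (3.8) gives $\omega_{li}^j=0$ for $l\ne i,j$ as well. Thus $\omega_{li}^j=0$ for all $l$, and the eigendistributions are parallel.

Finally, (3.6) gives $e_j(\lambda_i)=0$ whenever $\lambda_i\neq\lambda_j$. This is the assertion about the gradients. $\square$

## 4. Proof of the main theorems

**The proof of Theorem 1.1.** The function $T=-n\operatorname{div}(J\overrightarrow H)$ is constant, so (3.3) reads

$$2|B|^2+\frac{9-n}{8n}f^2-2(n+1)cf=0.\tag{4.1}$$

All three terms are nonnegative, and therefore each vanishes. There are two cases.

**Case A.** $n\le8$ or $c<0$.

The second or the third term of (4.1) gives $f=0$.

**Case B.** $n=9$ and $c=0$.

Now (4.1) gives $B=0$ on $M$. By (3.4),

$$\nabla f=6TY.\tag{4.2}$$

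Since $T$ is constant, taking the divergence gives $\frac12\operatorname{div}\nabla f=3T^2$.

Suppose $Y\ne0$ at some point. By (2.3) and (4.2), $UY=3TY$, so $3T$ is an eigenvalue of $U$ there and $|U|^2\ge9T^2$. Also $|A|^2\ge f^2/9$, because $\operatorname{trace}A=f$. Formula (2.7) now gives

$$3T^2=|U|^2+|A|^2\ge9T^2+\frac19f^2,$$

which is impossible since $f>0$ at that point.

In both cases $f=n^2|\overrightarrow H|^2$ vanishes identically. $\square$

**The proof of Theorem 1.2.** Suppose that $h$ is not identically zero. Choose $V$ as in Lemma 3.3 inside the open set where $h\ne0$. By (3.9), $f>0$ on $V$.

Let $D_1,\dots,D_q$ be the eigendistributions of $A$ on $V$, with eigenvalues $a_1,\dots,a_q$ and ranks $d_1,\dots,d_q$. By Lemma 3.4,

$$\operatorname{div}A=\sum_s\nabla a_s,\qquad \nabla f=\sum_sd_s\nabla a_s,\qquad \nabla a_s\in D_s.$$

Projecting (2.6) onto $D_s$ gives

$$(4-d_s)\nabla a_s=0.\tag{4.3}$$

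The exceptional rank four is the same one that appears in Dimitrić's theorem [6]. We claim that every $a_s$ is constant. This is clear if $a_s\equiv0$, and otherwise $a_s>0$ on $V$ by the construction in Lemma 3.3.

**Case A.** $d_s\ne4$.

The claim follows from (4.3).

**Case B.** $d_s=4$ and $a_s>0$.

Relabel the frame so that $e_1,\dots,e_4$ span $D_s$. All indices in this case lie in $\{1,2,3,4\}$, and $\lambda_i=\lambda:=\sqrt{a_s}$.

By (3.6), $\omega_{ii}^j=e_j(\log\lambda)$ for $i\ne j$. By (3.7), the four functions $e_j(\log\lambda)$ are equal, and we call their common value $\beta$. Since $D_s$ is parallel, (3.8) gives, for $i\neq j$,

$$\nabla_{e_i}e_j=-\beta e_i,\qquad \nabla_{e_i}e_i=\beta\sum_{k\ne i}e_k,\qquad [e_i,e_j]=\beta(e_j-e_i).\tag{4.4}$$

For distinct $i,j,l$, it follows that

$$R(e_i,e_j)e_l=e_j(\beta)e_i-e_i(\beta)e_j.$$

Since $M$ is flat, $e_i(\beta)=0$ for all $i$. Using (4.4) again, we obtain

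$$\langle\nabla_{e_i}\nabla_{e_j}e_j,e_i\rangle=-2\beta^2,\qquad \langle\nabla_{e_j}\nabla_{e_i}e_j,e_i\rangle=0,\qquad \langle\nabla_{[e_i,e_j]}e_j,e_i\rangle=2\beta^2.$$

Therefore $0=\langle R(e_i,e_j)e_j,e_i\rangle=-4\beta^2$. Thus $a_s$ is constant along $D_s$. Since $\nabla a_s\in D_s$, the claim follows.

Consequently $f=\sum_sd_sa_s$ is constant on $V$. Formula (2.7) with $c=0$ then gives $A=0$, so $f=\operatorname{trace}A=0$. This contradicts $f>0$ on $V$, and hence $h\equiv0$. $\square$

**The proof of Theorem 1.3.** Put $\delta=(9-n)/(8n)>0$. The hypothesis and (3.3) give

$$|T|\le\frac Ln f,\qquad Y(T)\ge\delta f^2.\tag{4.5}$$

Suppose $T(p)\ne0$ at some point $p$, and let $\varepsilon$ be the sign of $T(p)$. Then $Y(p)\ne0$. Let $\gamma:[0,t_*)\to M$ be the maximal forward integral curve of $\varepsilon Y/|Y|$ in $\{Y\ne0\}$ starting at $p$, and put $u(t)=\varepsilon T(\gamma(t))$.

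By (4.5), $u'\ge\delta f^{3/2}>0$. Hence $u\ge u(0)>0$ and $f\ge nu(0)/L$ along $\gamma$. If $t_*$ were finite, completeness would give the unit-speed curve $\gamma$ a limit point. At that point $f>0$, so $\gamma$ could be extended. Thus $t_*=\infty$.

On the other hand, (4.5) gives $u'\ge\delta(n/L)^{3/2}u^{3/2}$, that is,

$$\big(u^{-1/2}\big)'\le-\frac\delta2\Big(\frac nL\Big)^{3/2}.$$

The positive function $u^{-1/2}$ cannot satisfy this on all of $[0,\infty)$. Therefore $T\equiv0$, and $M$ is minimal by Theorem 1.1. $\square$

**Remark 4.1.** For $n\le8$, the proofs of Theorems 1.1 and 1.3 use only the normal equation (2.5). In these dimensions both theorems therefore hold for *biminimal* Lagrangian submanifolds, meaning those for which the normal part of (1.1) vanishes. For $n\ge10$ the coefficient of $f^2$ in (3.3) is negative. A Hamiltonian stationary biharmonic Lagrangian submanifold of $\mathbb C^n$ must then satisfy $|B|^2=\frac{n-9}{16n}f^2$, and we have not been able to exclude this when $f\ne0$.

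## References

1. Abraham, *Every biharmonic hypersurface in Euclidean space is minimal*, preprint, 2026 (as cited in [7]).
2. K. Akutagawa and S. Maeta, *Biharmonic properly immersed submanifolds in Euclidean spaces*, Geom. Dedicata **164** (2013), 351–355.
3. B. Y. Chen, *Some open problems and conjectures on submanifolds of finite type*, Soochow J. Math. **17** (1991), 169–188.
4. B. Y. Chen, F. Dillen, L. Verstraelen and L. Vrancken, *Lagrangian isometric immersions of a real-space-form $M^n(c)$ into a complex-space-form $\widetilde M^n(4c)$*, Math. Proc. Cambridge Philos. Soc. **124** (1998), 107–125.
5. B. Y. Chen and K. Ogiue, *On totally real submanifolds*, Trans. Amer. Math. Soc. **193** (1974), 257–266.
6. I. Dimitrić, *Submanifolds of $E^m$ with harmonic mean curvature vector*, Bull. Inst. Math. Acad. Sinica **20** (1992), 53–65.
7. Y. Fu, M.-C. Hong and D. Yang, *Biharmonic hypersurfaces in space forms*, arXiv:2610.04165.
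8. Y. Fu, M.-C. Hong and D. Yang, *Biharmonic submanifolds in nonpositive space forms*, arXiv:2611.04159.
9. Y. Fu, M.-C. Hong and X. Zhan, *On Chen's biharmonic conjecture for hypersurfaces in $\mathbb R^5$*, Adv. Math. **383** (2021), 107697.
10. T. Hasanis and T. Vlachos, *Hypersurfaces in $E^4$ with harmonic mean curvature vector field*, Math. Nachr. **172** (1995), 145–169.
11. G. Y. Jiang, *2-harmonic maps and their first and second variational formulas*, Chinese Ann. Math. Ser. A **7** (1986), 389–402.
12. S. Maeta and H. Urakawa, *Biharmonic Lagrangian submanifolds in Kähler manifolds*, Glasg. Math. J. **55** (2013), 465–480.
13. Y.-G. Oh, *Volume minimization of Lagrangian submanifolds under Hamiltonian deformations*, Math. Z. **212** (1993), 175–192.
14. T. Sasahara, *Biharmonic Lagrangian $H$-umbilical submanifolds in complex space forms*, arXiv:2609.32506.
15. Z. Wang, *Chen's conjecture for surfaces in Euclidean space*, arXiv:2612.43909.
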